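\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multiexponential maps and Pansu differentiability\\
of the distance: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
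\maketitle
\tableofcontents

\begin{abstract}
We characterize, in Carnot groups of any step, the horizontal points at which
the subRiemannian distance from the origin is Pansu differentiable. The
condition involves only the first-layer projections of closed horizontal
polygons. We also give an algebraic sufficient condition, valid in any step,
and we show that differentiability implies pliability and the inner cone
property for horizontally convex sets. Local openness of a multiexponential map
implies differentiability up to step four. In step five neither of these two
properties implies the other.
\end{abstract}

\section{Introduction}

This paper asks what the multiexponential maps of a Carnot group must satisfy
for the subRiemannian distance to be differentiable at a horizontal point. We
find a necessary and sufficient condition, we compare it with the known
sufficient ones, and we apply it to horizontally convex sets.

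Let $\G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$. Fix
a scalar product on $V_1$, let $d$ be the associated distance and write
$d(x)=d(0,x)$. Throughout the paper $V\in V_1$ is a unit vector; by dilations
this is no restriction. The multiexponential maps are
\[
\Gamma^{(p)}:(V_1)^p\to\G,\qquad
\Gamma^{(p)}(u_1,\dots,u_p)=\exp(u_1)\cdots\exp(u_p).
\]
Montanari and Morbidelli \cite{MM} considered the conditions
\begin{gather}
\text{for some $p$, the map $\Gamma^{(p)}$ is a submersion at $(V,\dots,V)$;}
\label{sub}\\
\text{for some $p$, the map $\Gamma^{(p)}$ is locally open at $(V,\dots,V)$.}
\label{open}
\end{gather}
The second means that every neighborhood of $(V,\dots,V)$ is mapped onto a
neighborhood of $\exp(pV)$. They proved that \eqref{sub} implies the Pansu
differentiability of $d$ at $\exp V$ \cite[Theorem~1.4]{MM}, and that
\eqref{open} implies an inner cone property \cite[Theorem~1.1]{MM}.

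Condition \eqref{sub} is not necessary for differentiability. It holds exactly
when the line $\exp(tV)$ is nonsingular \cite{JSS}, whereas Le Donne, Pinamonti
and Speight \cite{LPS} proved differentiability in all directions in step two.
They also showed that it fails in one direction of the Engel group, and that it
is equivalent to the differentiability of every real Lipschitz function at the
points where its derivative along $V$ equals its Lipschitz constant. Pinamonti
and Speight \cite{PS} gave another sufficient condition, \emph{deformability},
and left open whether it is necessary.

We call $u\in(V_1)^p$ a \emph{closed polygon} if $\Gamma^{(p)}(u)=\exp(pV)$.
Its \emph{excess}, and its \emph{width} along a unit vector $\omega\in V_1$
orthogonal to $V$, are
\[
e(u)=\sum_{j=1}^p|u_j|-p,\qquad
w_\omega(u)=\max_{k\le p}\,|\langle\omega,u_1+\dots+u_k\rangle|.
\]
Our main result is the following.

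\begin{theorem}\label{main}
Let $\G$ be any Carnot group. The distance from the origin is Pansu
differentiable at $\exp V$ if and only if for every unit vector $\omega\perp V$
and every $\e>0$ there is a closed polygon $u$, with any number of sides, such
that
\begin{equation}\label{crit}
e(u)<\e\,w_\omega(u).
\end{equation}
\end{theorem}

Condition \eqref{crit} concerns a single fiber of each map $\Gamma^{(p)}$, and
does not ask to reach any point off the line. The proof rests on the fact that
the points which can be visited from the line with arbitrarily small excess
form a subgroup. The same subgroup gives an algebraic test.

\begin{theorem}\label{alg}
Assume that for each $j\ge1$ there is a basis $W_1,\dots,W_r$ of $V_j$ with
\begin{equation}\label{sum}
\sum_{i=1}^r[W_i,[W_i,V]]\in[V,V_{2j}].
\end{equation}
Then $d$ is Pansu differentiable at $\exp V$.
\end{theorem}

After left translation, the image of $d\Gamma^{(p)}(V,\dots,V)$ lies in
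$V_1+[V,\g]$. Hence \eqref{sub} forces $[V,V_j]=V_{j+1}$ for all $j$, while
\eqref{sum} asks for only one vector of each odd layer to lie in $[V,\g]$. In
step two \eqref{sum} is void. So Theorem~\ref{alg} contains both
\cite[Theorem~1.4]{MM} and the step-two theorem of \cite{LPS}. It also gives
differentiability in \emph{all} horizontal directions in two classes of
arbitrary step. The first consists of the complex stratified groups, regarded
as real ones: use a basis made of pairs $W,iW$. The second consists of the
groups of unipotent upper triangular matrices: use the elementary matrices.

We turn to necessary conditions and to convexity. The vector $V$ is
\emph{pliable} \cite{JS,JSS} if, for every $\e>0$, the horizontal curves on
$[0,1]$ which start at $0$ and have control $u$ with $\|u-V\|_\infty<\e$ reach
a whole neighborhood of $\exp V$. Jean, Sigalotti and Socionovo \cite{JSS}
proved that \eqref{open} implies pliability.

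\begin{theorem}\label{cone}
Let $\G$ be any Carnot group.
\begin{itemize}
\item[(i)] If $d$ is Pansu differentiable at $\exp V$, then $V$ is pliable.
\item[(ii)] Let $V$ be pliable, let $A\subset\G$ be horizontally convex, and
let $\bar x\in\overline A$ satisfy $\bar x\exp V\in\Int A$. Then there is
$\e>0$ such that for all $x\in\overline A$ with $d(x,\bar x)<\e$
\[
\bigcup_{0<t<1}B\big(x\exp(tV),\e t\big)\subset\Int A .
\]
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorem~1.1]{MM} under a weaker hypothesis. Its proof
combines \cite{JSS} with the argument of \cite{CK,Mor,MM}. Part (i), together
with Theorem~\ref{alg}, recovers the pliability of the unipotent groups, proved
in \cite{SZ}.

In low step and in metabelian groups the answer is completely algebraic.

\begin{theorem}\label{low}
Assume that $s\le4$, or that $[\g,\g]$ is abelian. The following are
equivalent.
\begin{itemize}
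\item[(a)] $d$ is Pansu differentiable at $\exp V$.
\item[(b)] $V$ is pliable.
\item[(c)] There is no nonzero $\lambda\in V_3^*$ such that the quadratic form
$b(Y)=\lambda([Y,[Y,V]])$ is nonnegative on $V_1$ and $\lambda([Y,V_2])=0$
whenever $b(Y)=0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If $s\le4$, or $[\g,\g]$ is abelian, or $\dim V_1=2$, then the local openness
\eqref{open} implies that $d$ is Pansu differentiable at $\exp V$.
\end{corollary}

One might then hope that \eqref{open} is the right hypothesis for
differentiability in every group. This is false in both directions.

\begin{theorem}\label{examples}
\begin{itemize}
\item[(i)] There are a Carnot group of step five and a vector $V$ such that $d$
is Pansu differentiable at $\exp V$, but \eqref{open} fails and $V$ is not
deformable.
\item[(ii)] There are a Carnot group of step five and a vector $V$ such that
\eqref{open} holds, but $d$ is not Pansu differentiable at $\exp V$.
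\end{itemize}
\end{theorem}

Part (i) answers the question of \cite{PS}. It also shows that pliability does
not imply \eqref{open}, an implication not decided in \cite{JSS}. Thus
Theorem~\ref{cone}(ii) applies where \cite[Theorem~1.1]{MM} does not. By part
(ii), the bound $s\le4$ in Theorem~\ref{low} and Corollary~\ref{cor} is sharp.
Outside the groups of Theorem~\ref{low} we do not obtain a finite algebraic
test equivalent to \eqref{crit}, and we claim no converse to
Theorem~\ref{cone}(ii).

Some of our tools come from elsewhere. The link between Pansu derivatives of
the distance and horofunctions is used in \cite{FN}. Translating by points
whose whole drift orbit is reachable is a device from the theory of linear
control systems on Lie groups \cite{DS}. Wedges of semigroups, and conditions
on the brackets $[W,[W,V]]$, are used in \cite{LM} for sets with constant
normal. The rescaling in Section~\ref{ex2} follows the method of weights of
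\cite{Su}.

\section{Preliminaries}\label{prelim}

\paragraph{Carnot groups.}
The identity of $\G$ is $0$, and $x^1\in V_1$ is the first-layer component of
$\log x$. The dilation $\delta_r$, which acts on $V_j$ as $r^j$, is an
automorphism for every $r\ne0$, and $\delta_{-1}$ is an isometry. A horizontal
curve is determined by its initial point and its control $u(t)\in V_1$, and it
depends continuously on $u\in L^1$. A \emph{polygon} is a horizontal curve with
piecewise constant control. The distance between two points is the infimum of
the lengths of the polygons joining them. A set is \emph{horizontally convex}
if it contains the segment $\{x\exp(tY):0\le t\le1\}$, $Y\in V_1$, whenever it
contains its endpoints. The letter $C$ denotes positive constants which may
change from line to line.

\paragraph{Subgroups and semigroups.}
A closed dilation invariant subgroup has the form $\exp\h$, with $\h$ a graded
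subalgebra. If $\mathfrak m$ is a graded complement of $\h$, every $x\in\G$ can
be written uniquely as
\begin{equation}\label{split}
x=\exp(A)\exp(\pi(x)),\qquad A\in\h,\quad\pi(x)\in\mathfrak m,
\end{equation}
and $\pi$ is polynomial in exponential coordinates. If $S\ni0$ is a closed
semigroup, its \emph{wedge} $\{Z\in\g:\exp(tZ)\in S\text{ for all }t\ge0\}$ is
a closed convex cone, by the Trotter formula.

\paragraph{Excess.}
Put $\ell(t)=\exp(tV)$, $L=\ell(\R)$ and $\varphi(x)=\langle V,x^1\rangle$. The
excess of a horizontal curve is $\int(|u|-\langle u,V\rangle)\,dt$. It equals
$\frac12\int|u-V|^2dt$ if $|u|=1$, and it equals $e(u)$ for a closed polygon.
The infimum of the excess of the curves from $x$ to $y$ is
\[
\rho(x,y)=d(x,y)-\varphi(y)+\varphi(x).
\]
The function $\rho$ is left invariant and homogeneous, and it satisfies the
triangle inequality. Moreover $0\le\rho\le2d$, $\rho(0,\ell(t))=0$ for $t\ge0$,
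and $\rho(\delta_{-1}x,\delta_{-1}y)=\rho(y,x)$. Define
\[
\beta^+(x)=\inf_t\rho(\ell(t),x)=\lim_{t\to-\infty}\rho(\ell(t),x),\qquad
\beta^-(x)=\inf_t\rho(x,\ell(t))=\lim_{t\to+\infty}\rho(x,\ell(t)).
\]
These functions are $2$-Lipschitz and homogeneous of degree one, and
$\beta^-=\beta^+\circ\delta_{-1}$. The triangle inequality through $x\ell(t)$
gives
\begin{equation}\label{transl}
\beta^\pm(xy)\le\sup_t\beta^\pm(x\ell(t))+\beta^\pm(y).
\end{equation}

\paragraph{Pansu differentiability.}
A function $f$ is Pansu differentiable at $x_0$ if
$f(x_0x)=f(x_0)+T(x)+o(d(x))$ for some homogeneous homomorphism $T:\G\to\R$.

\begin{lemma}\label{bus}
The distance is Pansu differentiable at $\exp V$ if and only if
$\beta^+\equiv0$.
\end{lemma}

\begin{proof}
For $r>0$,
\[
\frac{d(\exp(V)\delta_rx)-1}{r}=d(\ell(-1/r),x)-\frac1r
=\varphi(x)+\rho(\ell(-1/r),x).
\]
These functions of $x$ are $1$-Lipschitz, so they converge locally uniformly to
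$\varphi+\beta^+$ as $r\to0$. Thus $d$ is differentiable exactly when $\beta^+$
is a homomorphism. A nonnegative homomorphism vanishes.
\end{proof}

\section{Differentiability of the distance}

\subsection{A subgroup attached to a horizontal line}

Let $H=\{x\in\G:\beta^+(x)=\beta^-(x)=0\}$. This set is closed, contains $L$
and is invariant under all $\delta_r$, $r\neq0$. By Lemma~\ref{bus}, the
distance is differentiable at $\exp V$ if and only if $H=\G$.

\begin{proposition}\label{group}
We have $H=\exp\h$ for a graded subalgebra $\h$. The functions $\beta^\pm$ are
invariant under left translations by $H$, and
\begin{equation}\label{trap}
\dist(x,H)\le C\big(\beta^+(x)+\beta^-(x)\big)\qquad\text{for all }x\in\G.
\end{equation}
If $g$ normalizes $H$, then
\begin{equation}\label{normal}
\beta^\pm(gy)\le\beta^\pm(g)+\beta^\pm(y)\quad\text{for all }y,\qquad
\beta^-(g)=\beta^+(g^{-1}).
\end{equation}
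\end{proposition}

\begin{proof}
\step{Step 1.} We show that $HL\subset H$. Let $x\in H$ and $t\ge0$. Clearly
$\beta^+(x\ell(t))=0$. Take unit speed curves $\gamma_n$ from $x$ to $L$ with
excess $e_n\to0$, and prolong them along $L$ to $[0,\infty)$. Their controls
satisfy $\int|u_n-V|^2=2e_n$, so $\gamma_n(t)\to x\ell(t)$. Since
$\beta^-(\gamma_n(t))\le e_n$, we get $\beta^-(x\ell(t))=0$. The case $t\le0$
follows by applying $\delta_{-1}$.

\step{Step 2.} By Step 1 and \eqref{transl}, $\beta^\pm(xy)\le\beta^\pm(y)$ for
$x\in H$. Hence $H$ is a semigroup, $H_0=H\cap H^{-1}$ is a closed dilation
invariant subgroup $\exp\h$ containing $L$, and $\beta^\pm$ are left
$H_0$-invariant. Let $g$ normalize $H_0$. Then $g\ell(t)\in H_0g$ and
$g^{-1}\ell(t)\in H_0g^{-1}$. So \eqref{transl} gives the first part of
\eqref{normal}. Moreover, for all $t$,
\[
\beta^+(g^{-1})=\beta^+(g^{-1}\ell(t))\le\rho(g,\ell(t)),\qquad
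\beta^-(g)=\beta^-(g\ell(t))\le\rho(\ell(t),g^{-1}),
\]
which gives the second part.

\step{Step 3.} We show that $H=H_0$. Otherwise, by \eqref{split}, $\exp Z\in H$
for some nonzero $Z\in\mathfrak m$. Let $Z_j\in V_j$ be its lowest nonzero
component. For $t>0$,
\[
\big(\delta_{(t/N)^{1/j}}\exp Z\big)^N\to\exp(tZ_j)\qquad\text{as }N\to\infty.
\]
So the wedge of $H$ contains homogeneous elements outside $\h$. Let $W$ be one
of maximal degree.

We claim that $[\h,W]\subset\h$. If not, take a homogeneous $A\in\h$ with
$[A,W]\notin\h$, and the largest $i\ge1$ with $\ad_A^iW\notin\h$. The wedge is
convex, contains $\h$ and is invariant under $\Ad_{\exp(rA)}$. Therefore it
contains $\sum_{l\le i}r^{l-i}\ad_A^lW/l!$ for all $r>0$. Letting $r\to\infty$
we see that it contains $\ad_A^iW$, against the maximality of the degree.

Thus $g=\exp W\in H$ normalizes $H_0$. Step 2, applied to $g$ and to $g^{-1}$,
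gives $g^{-1}\in H$. Hence $W\in\h$, a contradiction.

\step{Step 4.} Both sides of \eqref{trap} are homogeneous and left
$H$-invariant. So it suffices to consider the compact set
$\{x:d(x)=\dist(x,H)=1\}$, on which $\beta^++\beta^-$ is continuous and
positive.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $d$ is not differentiable at $\exp V$. Then $\h\ne\g$, and so
$\h\cap V_1\ne V_1$. Choose a unit vector $\omega\in V_1$ orthogonal to
$\h\cap V_1$; in particular $\omega\perp V$. Let $u$ be a closed polygon and
let $x=\exp(u_1)\cdots\exp(u_k)$ be one of its vertices. Splitting the polygon
at $x$ gives $\beta^+(x)+\beta^-(x)\le e(u)$. By \eqref{trap},
\[
|\langle\omega,x^1\rangle|\le\dist(x,H)\le Ce(u).
\]
Thus $w_\omega(u)\le Ce(u)$ for all closed polygons, and \eqref{crit} fails for
small $\e$.

Conversely, assume that $H=\G$, and let $\omega$ and $\e$ be given. Since
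$\beta^\pm(\exp\omega)=0$, there are $t_-<0<t_+$ and a polygon from $\ell(t_-)$
to $\ell(t_+)$ which has $\exp\omega$ as a vertex and has excess less than
$\e$. Let $p$ be the number of its sides. Translate it to the origin and dilate
it by $p/(t_+-t_-)$. The result is a closed polygon satisfying \eqref{crit}.
\end{proof}

\section{Algebraic conditions}

\subsection{The normalizer}

Let $\kk=\{Z\in\g:[Z,\h]\subset\h\}$. It is a graded subalgebra which contains
$\h$ as an ideal. By \eqref{normal}, the set $\exp\kk\cap\{\beta^+=0\}$ is a
closed semigroup, and its wedge $\w\subset\kk$ satisfies
\begin{equation}\label{edge}
\w\cap(-\w)=\h .
\end{equation}

\begin{lemma}\label{rules}
Let $W\in\g$.
\begin{itemize}
\item[(i)] If $W\in\kk\cap V_1$, then $W\in\h$.
\item[(ii)] If $\Ad_{\exp W}V\in\h$, then $W\in\kk$.
\item[(iii)] Let $n\ge1$. If $\ad_W^lV\in\kk$ for all $l$, and
$\ad_W^lV\in\h$ for $l<n$, then $\ad_W^nV\in\w$.
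\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $W\perp V$. Since $\h$ is an ideal of $\kk$, we have
$\exp(TV+tW)\in H\exp(tW)$. Hence, for each $t\in\R$,
\[
\beta^+(\exp(tW))\le\sqrt{T^2+t^2|W|^2}-T\to0\qquad\text{as }T\to+\infty .
\]
So $\pm W\in\w$, and \eqref{edge} applies.

(ii) Let $g=\exp W$. Then $g\ell(t)\in Hg$ for all $t$. By \eqref{transl},
$\beta^\pm(gy)\le\beta^\pm(g)$ for all $y\in H$. By \eqref{trap}, the set $gH$
is at bounded distance from $H$. Therefore the polynomial map
$\h\ni A\mapsto\pi(g\exp A)$ is bounded, hence constant. This means that
$gH\subset Hg$. So $\Ad_g$ preserves $\h$, and so does $\ad_W=\log\Ad_g$.

(iii) Let $g_r=\exp(rW)$, $r>0$. Then $\Ad_{g_r}V\in\h+\frac{r^n}{n!}Z_r$,
where $Z_r\in\kk$ and $Z_r\to\ad_W^nV$ as $r\to0$. Given $t\ge0$, put
$T=n!\,t/r^n$. Then $g_r\ell(T)g_r^{-1}\in H\exp(tZ_r)$, and so
\[
\beta^+(\exp(tZ_r))\le\rho\big(0,g_r\ell(T)g_r^{-1}\big)\le4d(g_r).
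\]
Now let $r\to0$.
\end{proof}

\begin{proposition}\label{key}
Assume that $\mathfrak n:=V_{j+1}\oplus\dots\oplus V_s$ is contained in $\kk$.
Let $W_1,\dots,W_r\in V_j$ and $Z\in V_{2j}$, and put
$\mathcal L=\sum_i\ad_{W_i}^2+\ad_Z$. If $\mathcal L^mV\in\h$ for all $m\ge1$,
then $W_1,\dots,W_r\in\kk$.
\end{proposition}

\begin{proof}
Let $E$ be the span of the $W_i$. By Lemma~\ref{rules}(ii) it suffices to prove
that $\ad_W^nV\in\h$ for all $W\in E$ and $n\ge0$. This is true for $n=0$.
Assume it for all exponents less than $n$. Since
$\ad_W^lV\in\mathfrak n\subset\kk$ for $l\ge1$, Lemma~\ref{rules}(iii) gives
\begin{equation}\label{inwedge}
\ad_W^nV\in\w\qquad\text{for all }W\in E.
\end{equation}
If $n$ is odd, we conclude by changing the sign of $W$ and using \eqref{edge}.

Let $n=2m$. Put $\mathbf W=\sum_i\xi_iW_i$, where the $\xi_i$ are independent
standard Gaussian variables. Let $\mathcal U$ be the enveloping algebra of the
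subalgebra $E\oplus\mathfrak n$. The quotient $\mathcal U/\mathfrak n\mathcal U$
is the symmetric algebra of $E$, and in this quotient the element
\[
P=\mathbb E\big[\mathbf W^{2m}\big]-(2m-1)!!\Big(\sum_iW_i^2+Z\Big)^m
\]
vanishes. By the Poincar\'e--Birkhoff--Witt theorem and polarization, $P$ is
therefore a sum of terms $N_1\cdots N_aW^l$, with $a\ge1$,
$N_i\in\mathfrak n$ and $W\in E$. Since $P$ is homogeneous of degree $2mj$,
only exponents $l<2m$ are needed. In the adjoint representation each such term
sends $V$ into $\h$, by the inductive assumption and because
$\mathfrak n\subset\kk$. As $\mathcal L^mV\in\h$, we obtain
\[
\mathbb E\big[\ad_{\mathbf W}^{2m}V\big]\in\h .
\]
By \eqref{edge}, the closed convex cone $\w/\h$ contains no line. Hence there
is a linear form on $\kk$ which vanishes on $\h$ and is positive on
$\w\setminus\h$. By \eqref{inwedge}, its value at $\ad_W^{2m}V$ is a
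nonnegative polynomial in $W\in E$ with zero Gaussian mean. This polynomial
vanishes identically, and so $\ad_W^{2m}V\in\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
For each $j$, condition \eqref{sum} provides $Z\in V_{2j}$ such that
$\mathcal LV=0$. Applying Proposition~\ref{key} for $j=s,s-1,\dots,1$ we get
$\kk=\g$. By Lemma~\ref{rules}(i), $V_1\subset\h$. Thus $H=\G$.
\end{proof}

\subsection{Step four and metabelian groups}

\begin{proof}[Proof of Theorem \ref{low}]
The implication (a)$\Rightarrow$(b) is Theorem~\ref{cone}(i), whose proof in
Section~\ref{secpl} does not use the present section.

\step{(b) implies (c).} Suppose that a form $\lambda$ as in (c) exists. The set
$N=\{b=0\}$ is a subspace of $V_1$ containing $V$, and $\lambda([N,V_2])=0$.
Consider a horizontal curve $\exp(a_1+\dots+a_s)$ on $[0,1]$, $a_j(t)\in V_j$,
which starts at $0$ and has control $u$ with $\|u-V\|_\infty<\e$. Assume that
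$a_1(1)=V$ and $a_2(1)=0$. We have
\[
\dot a_1=u,\qquad\dot a_2=\tfrac12[a_1,u],\qquad
\dot a_3=\tfrac12[a_2,u]+\tfrac1{12}[a_1,[a_1,u]] .
\]
An integration by parts gives $a_3(1)=\frac13\int_0^1[a_1,[a_1,\dot a_1]]$.

Write $a_1=\nu+\mu$ with $\nu\in N$ and $\mu\in N^\perp$, so that
$\mu(0)=\mu(1)=0$. By the Jacobi identity, $\lambda([V_1,[N,N]])=0$ and the
bilinear form $B_\nu(\mu,\mu')=\lambda([\mu,[\mu',\nu]])$ is symmetric.
Therefore
\begin{align*}
3\lambda(a_3(1))
&=\int_0^1\Big(B_{\dot\nu}(\mu,\mu)-B_\nu(\mu,\dot\mu)
+\lambda([\mu,[\mu,\dot\mu]])\Big)\\
&=\int_0^1\Big(\tfrac32B_{\dot\nu}(\mu,\mu)+\lambda([\mu,[\mu,\dot\mu]])\Big)
\ge\int_0^1\Big(\tfrac32b(\mu)-C\e|\mu|^2\Big).
\end{align*}
This is nonnegative for small $\e$, because $b$ is positive definite on
$N^\perp$. So no point $\exp(V+Z)$ with $Z\in V_3$ and $\lambda(Z)<0$ is
reached, and $V$ is not pliable.

\step{(c) implies (a).} In both cases $[V_j,V_{j+1}]=0$ for $j\ge2$.
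Proposition~\ref{key}, with $Z=0$ and $j=s,\dots,2$, gives
$[\g,\g]\subset\kk$. Let $N=\h\cap V_1$. Then $[N,[\g,\g]]\subset\h$. Assume
that (a) fails, so that $N^\perp\neq0$, and consider the compact set
\[
\Sigma=\{[Y,[Y,V]]:Y\in N^\perp,\ |Y|=1\}\subset V_3 .
\]
Suppose that its convex hull meets $[N,V_2]$. Then there are nonzero vectors
$Y_i\in N^\perp$ such that $\mathcal L=\sum_i\ad_{Y_i}^2$ satisfies
$\mathcal LV\in[N,V_2]\subset\h$. If $s\le4$, then $\mathcal L^2V=0$. If
$[\g,\g]$ is abelian, then $[N,[\g,\g]]$ is an ideal of $\g$. In both cases
$\mathcal L^mV\in\h$ for all $m$. Proposition~\ref{key} and
Lemma~\ref{rules}(i) give $Y_i\in N$, a contradiction.

Hence some $\lambda\in V_3^*$ vanishes on $[N,V_2]$ and is positive on
$\Sigma$. Since $V\in N$, the Jacobi identity gives $b(\nu+\mu)=b(\mu)$ for
$\nu\in N$ and $\mu\in N^\perp$. So $b\ge0$ and $\{b=0\}=N$, and (c) fails.
\end{proof}

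\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{open} implies pliability \cite[Theorem~1.1]{JSS}, so the first
two cases follow from Theorem~\ref{low}. Let $V,\omega$ be an orthonormal basis
of $V_1$, and put $u_0=V+\tau\omega$ with $\tau>0$ small. By \eqref{open} there
are $u_1,\dots,u_p$, tending to $V$ as $\tau\to0$, such that
$u=(u_0,\dots,u_p)$ is a closed polygon. Let
$M=\max_j|\langle\omega,u_j\rangle|>0$. Then $w_\omega(u)\ge M/2$ and
$e(u)\le(p+1)M^2$. Since $M\to0$, Theorem~\ref{main} applies.
\end{proof}

\section{Pliability and the inner cone property}\label{secpl}

For $0<\e<\frac12$ let $\mathcal C_\e=\{aY:a\ge0,\ Y\in V_1,\ |Y-V|\le\e\}$.
Let $S_\e$ be the set of the endpoints of the horizontal curves which start at
$0$ and have control in $\mathcal C_\e$. It is a dilation invariant semigroup,
and it has interior points by Krener's theorem \cite[Chapter~8]{AS}. Any such
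curve can be reparametrized on $[0,1]$ so that $\langle u,V\rangle$ is
constant. It follows that $V$ is pliable if $\exp V\in\Int S_\e$ for all $\e$.

\subsection{Differentiability implies pliability}

\begin{proof}[Proof of Theorem \ref{cone}(i)]
We argue by induction on $s$, the case $s=1$ being trivial. Horizontal curves
project to $\G/\exp V_s$ with the same control. So the identity
$\beta^+\equiv0$ passes to this quotient, and $V$ is pliable there. Fix $\e$.

\step{Step 1.} There is $\theta\in(0,\e^2/2)$ with the following property. Let
a unit speed arc in $\G$, defined on an interval $I$, have excess at most
$2\theta|I|$. Then its control can be replaced by a control $\tilde u$ on $I$
with $\|\tilde u-V\|_\infty<\e$, in such a way that the endpoint is multiplied
by $\exp Z$, where $Z\in V_s$ and $|Z|\le C|I|^s$.

Indeed, after a translation and a dilation, $I=[0,1]$ and the arc starts at
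$0$. Its endpoint is close to $\exp V$ when $\theta$ is small. Pliability in
the quotient provides $\tilde u$. Both endpoints lie in a fixed bounded set,
which gives the bound on $Z$.

\step{Step 2.} The set $LS_\e$ is dense in $\G$. Let $x\in\G$ and $\eta>0$.
Since $\beta^+(x)=0$, there is a unit speed curve on $[0,T]$ from $L$ to $x$
with excess less than $\eta$. Prolonging it backwards along $L$, we may assume
that $\theta T>\eta$. Let $I_k$ be the maximal dyadic subintervals of $[0,T]$
on which the mean of $1-\langle u,V\rangle$ exceeds $\theta$. On each of them
this mean is at most $2\theta$, and $\sum_k|I_k|\le\eta/\theta$. Almost
everywhere outside them, $1-\langle u,V\rangle\le\theta$ and so
$|u-V|\le\e$.

Apply Step 1 on every $I_k$. The new control takes values in $\mathcal C_\e$.
Since $V_s$ is central and the endpoint is continuous in $L^1$, the new
endpoint is $x\exp Z$ with $|Z|\le C\sum_k|I_k|^s\le C(\eta/\theta)^s$. It
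belongs to $LS_\e$, and it tends to $x$ as $\eta\to0$.

\step{Step 3.} By Step 2, $LS_\e$ meets the open set $(\Int S_\e)^{-1}$. Hence
$\ell(t)\in S_\e\cdot\Int S_\e\subset\Int S_\e$ for some $t$. We have $t>0$,
because $\varphi\ge0$ on $S_\e$. A dilation gives $\exp V\in\Int S_\e$.
\end{proof}

\subsection{Inner cones}

We use the following part of \cite[Theorem~1.1]{JSS}. If $V$ is pliable, then
for each $\eta>0$ there is a closed polygon $u\in(V_1)^p$, with $p$ depending
on $\eta$, such that $\max_j|u_j-V|<\eta$ and $\Gamma^{(p)}$ is a submersion at
$u$. Consequently the set $P_\eta$ of the endpoints of the polygons which start
at $0$ and have sides in $\mathcal C_\eta$ is a neighborhood of $\exp V$.

\begin{proof}[Proof of Theorem \ref{cone}(ii)]
The set $S_\eta\cap\{\varphi=1\}$ shrinks to $\exp V$ as $\eta\to0$. So we can
fix $\eta$ such that $xy\in A$ whenever $d(x,\bar x)<\eta$ and
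\[
y\in B(\exp V,\eta)\cup\big(S_\eta\cap\{\varphi=1\}\big).
\]
Choose $\e<\eta/2$ with $B(\exp V,\e)\subset P_\eta$.

Let $x\in A$ and $d(x,\bar x)<\e$. We claim that $xy\in A$ for all
$y\in P_\eta$ with $\varphi(y)\le1$, and we argue by induction on the number of
sides. Let $y=y'\exp Y$, with $0\ne Y\in\mathcal C_\eta$, $y'\in P_\eta$ and
$xy'\in A$. Take $\tau\ge1$ with $\varphi(y'\exp(\tau Y))=1$. Then
$xy'\exp(\tau Y)\in A$, and horizontal convexity gives $xy\in A$.

If $0<t\le1/(1+\e)$, the ball $B(\ell(t),\e t)$ lies in
$P_\eta\cap\{\varphi\le1\}$. If $1/(1+\e)<t<1$, it lies in $B(\exp V,\eta)$. In
both cases the open ball $B(x\ell(t),\e t)$ is contained in $A$. Finally, if
$x\in\overline A$ is the limit of $x_n\in A$, each point of $B(x\ell(t),\e t)$
belongs to $B(x_n\ell(t),\e t)$ for large $n$.
\end{proof}

\section{Examples in step five}

In both examples we give polynomial vector fields on some $\R^N$ which lower by
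one the weights assigned to the coordinates. They generate a stratified Lie
algebra, and we declare them an orthonormal basis of $V_1$. The corresponding
group $\G$ acts faithfully on $\R^N$, on the right, by flows. The endpoint of a
horizontal curve from $0$ acts as the flow of the system with the same control.
From now on $x,y,\dots$ denote coordinates of $\R^N$. Integrals are taken along
the solution which starts at the origin.

\subsection{Differentiability without local openness}

\begin{proof}[Proof of Theorem \ref{examples}(i)]
Take coordinates $(x,y,r,z,t)$ with weights $1,1,1,2,5$, and
\[
V=\p_x+y\p_z+z^2\p_t,\qquad Y=\p_y,\qquad R=\p_r+ry^3\p_t .
\]
Then
\[
[R,V]=0,\qquad[Y,[Y,V]]=0,\qquad[R,\ad_Y^3R]=6\p_t .
\]
The step is five and $V_5=\R\p_t$.

\step{Differentiability.} Proposition~\ref{key} with $j=5,4,3$ gives
$V_3\oplus V_4\oplus V_5\subset\kk$. Since $[R,V]=0$, parts (ii) and (i) of
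Lemma~\ref{rules} give $R\in\h$. Hence $\p_t\in[\h,\kk]\subset\h$. For any
basis of $V_2$ and $Z=0$ we now have $\mathcal LV\in V_5\subset\h$ and
$\mathcal L^2V=0$, so $V_2\subset\kk$. For the basis $V,Y,R$ of $V_1$ we have
$\mathcal LV=0$, so $V_1\subset\kk$. By Lemma~\ref{rules}(i), $H=\G$.

\step{Failure of \eqref{open}.} Fix $p$, and let $|u_j-V|\le\e\le\frac12$ for
$j\le p$. On $[0,p]$ the function $y$ is piecewise affine with integer nodes,
$\dot z=y\dot x$, and $\frac12\le\dot x\le\frac32$. If $z\equiv0$, then
$y\equiv0$. By compactness and homogeneity in $y$, it follows that
$\int z^2dx\ge c_p\max y^2$ with $c_p>0$. Therefore
\[
t(p)=\int z^2\,dx+\int ry^3\,dr\ge(c_p-p^3\e^3)\max y^2\ge0
\]
for small $\e$. So the points $\exp(pV)\exp(-\tau\p_t)$, $\tau>0$, are not
reached.

\step{Failure of deformability.} Apply the definition of deformability in
\cite[Section~2]{PS} to a central point. It gives $c,C>0$ such that, for all
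small $\Delta>0$, the point $\exp(V)\exp(-c\Delta^5\p_t)$ is reached on $[0,1]$
by a control with $\|u-V\|_\infty\le C\Delta$. For such a control
$y(0)=y(1)=0$. With $J=\int z^2dx$ we get
\[
\int y^4dx=\int y^3dz=-3\int zy^2dy
\le C\Delta J^{1/2}\Big(\int y^4dx\Big)^{1/2}.
\]
Hence $\int y^4dx\le C\Delta^2J$. Since $|r\dot r|\le C\Delta^2$,
\[
-c\Delta^5=t(1)\ge J-C\Delta^2(\Delta^2J)^{3/4}\ge-C\Delta^{14},
\]
which is false for small $\Delta$.
\end{proof}

\subsection{Local openness without differentiability}\label{ex2}

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Take coordinates $(x,y,q,r,z,t,\sigma)$ with weights $1,1,1,1,2,3,5$, and
\[
V=\p_x+q^2\p_t+y^4\p_\sigma,\quad Y=\p_y,\quad Q=\p_q,\quad
R=\p_r+q\p_z+yq\p_t+y^2z\p_\sigma .
\]
The step is five, because $\ad_Y^4V=24\p_\sigma$.

\step{Step 1. The distance is not differentiable.} By Theorem~\ref{main} it
suffices to prove that $w_Y(u)\le Ce(u)$ for all closed polygons. This is clear
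if $e(u)=0$. Otherwise, dilate the curve so that its excess is $1$, and
parametrize it by arclength $\tau$. Then
\[
\dot x\le1,\qquad\int(1-\dot x)\,d\tau=1,\qquad
\int(\dot y^2+\dot q^2+\dot r^2)\,d\tau\le2 .
\]
Put $M=\max|y|$, $I=\int y^4d\tau$ and $J=\int q^2d\tau$. The Cauchy--Schwarz
inequality gives
\[
M^3\le CI^{1/2},\qquad\max q^2\le CJ^{1/2},\qquad\max|z|\le CJ^{1/2}.
\]
The coordinate $t$ vanishes at the endpoint, so
\[
J=\int q^2(1-\dot x)\,d\tau-\int yq\,dr\le C(1+M)J^{1/2}.
\]
Thus $\max|z|\le C(1+M)$. The coordinate $\sigma$ also vanishes at the
endpoint, so
\[
I=\int y^4(1-\dot x)\,d\tau-\int y^2z\,dr\le M^4+C(1+M)I^{1/2}.
\]
It follows that $M^6\le CI\le C(1+M^4)$. Hence $M\le C$, as required.

\step{Step 2. Coordinates on $\G$.} The flow of a control adds to the
coordinates $z,t,\sigma$ of an initial point $(x_0,y_0,\dots)$ the quantities
\begin{gather*}
\int(q_0+q)\,dr,\qquad\int(q_0+q)^2dx+\int(y_0+y)(q_0+q)\,dr,\\
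\int(y_0+y)^4dx+\int(y_0+y)^2(z_0+q_0r+z)\,dr .
\end{gather*}
Expand them in powers of $y_0,q_0,z_0$. We see that the flow determines, and is
determined by, the final value of $x$ and the following fourteen numbers, where
$y,q,r$ alone stand for final values:
\begin{gather}
\int y\,dx,\qquad\int q\,dx,\label{l1}\\
y,\quad q,\quad r,\quad\int y\,dr,\quad\int y^2dr,\quad\int yr\,dr,\quad
\int y^2r\,dr,\quad\int q\,dr,\label{l2}\\
\begin{gathered}
\int yq\,dr+\int q^2dx,\qquad\int z\,dr+6\int y^2dx,\\
\int yz\,dr+2\int y^3dx,\qquad\int y^2z\,dr+\int y^4dx .
\end{gathered}\label{l3}
\end{gather}
These fifteen numbers define a continuous injective map
$\Theta:\G\to\R^{15}$, and $\Theta(\exp(pV))=(p,0,\dots,0)$. To prove
\eqref{open} it suffices to show that $\Theta\circ\Gamma^{(p)}$ is locally open
at $(V,\dots,V)$.

\step{Step 3. Rescaling.} Consider the polygons
\[
u_j=V+\e^5a_jY+\e^7b_jQ+\e c_jR,\qquad j=1,\dots,p.
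\]
Each integral above is a power of $\e$ times a polynomial in $(a,b,c)$. In the
four sums \eqref{l3}, the integrals in $dr$ have orders $13,9,14,19$, and those
in $dx$ have orders $14,10,15,20$. Divide each of the fourteen numbers by its
lowest power of $\e$. We obtain a map $\Phi_\e:\R^{3p}\to\R^{14}$ which is
polynomial in $(\e,a,b,c)$. In $\Phi_0$ the integrals in $dx$ have disappeared
from \eqref{l3}.

We claim that, for some $p$, the map $\Phi_0$ has a zero at which it is a
submersion. Its twelve components \eqref{l2}, \eqref{l3} form the endpoint of
the driftless system on $\R^{12}$ with vector fields
\[
\p_y,\qquad\p_q,\qquad\widetilde R=\p_r+\sum_\mu\mu\,\p_{[\mu]},\qquad
\mu\in\{y,\ y^2,\ yr,\ y^2r,\ q,\ yq,\ z,\ yz,\ y^2z\}.
\]
Here $[\mu]$ is the coordinate $\int\mu\,dr$, and $z=[q]$. These fields are
bracket generating at the origin. Indeed, for $i=1,2$, the values at the origin
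of $\ad_{\p_y}^i\widetilde R$ and $[\widetilde R,\ad_{\p_y}^i\widetilde R]$ are
$i!\,\p_{[y^i]}$ and $i!\,\p_{[y^ir]}$. The five remaining directions are given
by
\[
[\p_q,\widetilde R]=\p_{[q]}+y\p_{[yq]},\qquad
[[\p_q,\widetilde R],\widetilde R]=\p_{[z]}+y\p_{[yz]}+y^2\p_{[y^2z]}
\]
and their iterated brackets with $\p_y$.

As in the proof of the Chow--Rashevskii theorem, there is then a finite
sequence of constant controls at which the endpoint map of this system is a
submersion. Follow it by the opposite controls in reverse order. The endpoint
is now $0$, and the map is still a submersion. Finally append two sides
$(\alpha,\alpha',0)$ and $(-\alpha,-\alpha',0)$. They do not affect the twelve
components, and they add $(\alpha,\alpha')$ to the two components \eqref{l1}.
A suitable choice of $(\alpha,\alpha')$ proves the claim.

\step{Step 4. Conclusion.} Fix this $p$. By the implicit function theorem, for
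small $\e>0$ the map $\Phi_\e$ has a nearby zero at which it is a submersion.
The corresponding polygons $u^\e$ are closed, and they tend to $(V,\dots,V)$ as
$\e\to0$. The remaining component $x$ of $\Theta\circ\Gamma^{(p)}$ does not
depend on $(a,b,c)$, and it can be varied through the $V$-component of $u_1$.
So $\Theta\circ\Gamma^{(p)}$ is a submersion at $u^\e$. Every neighborhood of
$(V,\dots,V)$ contains some $u^\e$ in its interior, and \eqref{open} follows.
\end{proof}

\end{document}
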